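\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\MH}{\mathcal{MH}}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\title[The stable homology of non-splitting Hurwitz spaces]
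{A short computation of the stable homology of non-splitting Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Landesman and Levy that
each component of a non-splitting Hurwitz space has the rational homology of
configuration space in a linear range. From it we recover their computation of
the Cohen--Lenstra moments over $\FF_q(t)$, with an explicit bound on $q$. The
proof starts from the classical cellular chain complex of the braid group and
uses one averaging argument and one spectral sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cohen and Lenstra \cite{CL84} conjectured a limiting distribution for the odd
part of the class group of a quadratic field. The conjecture is usually studied
through its moments. For a finite abelian group $H$ of odd order, the
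$H$-moment is the average number of surjections from the class group onto $H$.
Over $\FF_q(t)$, these surjections are counted by points of Hurwitz spaces.
Ellenberg, Venkatesh, and Westerland \cite{EVW16} proved that the homology of
these spaces stabilizes. Landesman and Levy \cite{LL24a} then found its stable
value, which determines each moment once $q$ is large.

The argument of \cite{LL24a} is carried out with ring spectra and topological
models for their bar constructions. In this paper, we give a much shorter
argument with chain complexes of rational vector spaces. Apart from the
constants, the two theorems below are those of Landesman and Levy. Our
contribution is the proof of Theorem~\ref{thm:homology}.

\subsection{Results on the Cohen--Lenstra moments}

For an odd prime power $q$, write $\MH_{n,q}$ for the set of extensions
$K=\FF_q(t)(\sqrt f)$ with $f\in\FF_q[t]$ monic and squarefree of degree $n$,
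and write $\mathcal O_K$ for the integral closure of $\FF_q[t]$ in $K$.

\begin{theorem}[{\cite[Theorems 1.1.1 and 1.2.1]{LL24a}}]\label{thm:moments}
Let $H$ be a finite abelian group of odd order, let $q$ be a prime power
coprime to $2|H|$, and put $h:=\gcd(|H|,q-1)$. If $q>(2|H|)^{4|H|+8}$, then
\[
\lim_{\substack{n\to\infty\\ n\equiv i\bmod 2}}
\frac{1}{|\MH_{n,q}|}\sum_{K\in\MH_{n,q}}|\Surj(\Cl(\mathcal O_K),H)|
=\begin{cases}
|(\wedge^2H)[h]| & \text{if } i=1,\\
|(\wedge^2H)[h]|/|H| & \text{if } i=0.
\end{cases}
\]
\end{theorem}

We deduce this in \S\ref{ss:proof-moments} from the topological theorem that we
state next.

\subsection{Results on the stable homology of Hurwitz spaces}

Let $c$ be a conjugacy class in a finite group $G$, and write $x^y:=y^{-1}xy$.
The braid group $B_n$ acts on $c^n$, with its $j$th generator replacing
$(x_j,x_{j+1})$ by $(x_{j+1},x_j^{x_{j+1}})$. Let $\Conf_n$ be the space of $n$
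distinct unordered points in $\CC$, which is a $K(B_n,1)$. The \emph{Hurwitz
space} $\Hur_n$ is the covering space of $\Conf_n$ with fiber $c^n$.

\begin{definition}[\cite{EVW16}]
The pair $(G,c)$ is \emph{non-splitting} if $c$ generates $G$ and $c\cap G'$ is
a single conjugacy class of $G'$ for each subgroup $G'$ that meets $c$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4.7]{LL24a}}]\label{thm:homology}
Suppose $(G,c)$ is non-splitting. Let $e$ be the order of the elements of $c$,
and put $I:=e|c|+e+2$. If $i\ge0$ and $n>I(i+2)$, then
$H_i(Z;\QQ)\to H_i(\Conf_n;\QQ)$ is an isomorphism for every connected
component $Z$ of $\Hur_n$.
\end{theorem}

Since $I\le|G|^2+|G|+2$, the range can be taken to depend only on $G$. The
proof is given in \S\ref{sss:proof-homology}. It also applies to non-splitting
racks; see Remark~\ref{rem:racks}.

\begin{remark}
The proof in \cite{LL24a} begins with the stability theorem of \cite{EVW16}. It
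decomposes the chains on Hurwitz space by localizing and completing ring
spectra. Each piece is identified by a rigidity theorem for homological
epimorphisms, whose hypothesis is checked with a filtered nullhomotopy on a
scanning model. Each piece is then computed using the group completion theorem,
the homotopy theory of rack spaces, and rack cohomology. We quote none of these
results. Beyond textbook material, the only input to our proof of
Theorem~\ref{thm:homology} is the cell structure in Theorem~\ref{thm:cells}.
\end{remark}

\begin{remark}
The closest earlier work is \cite{LL24b}, where Landesman and Levy avoid higher
algebra for dihedral groups of order twice an odd prime. That proof takes about
thirty pages, uses \cite{EVW16} and the group completion theorem, and leaves
open its extension to all non-splitting pairs. The papers \cite{LL25a,LL25b}
extend the methods of \cite{LL24a} to arbitrary finite racks, which we do not
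treat. Recent work on sharper ranges of stability \cite{Ma26,Wen26} quotes the
stable value from Landesman and Levy. We have not optimized our constants.
\end{remark}

\subsection{Idea of the proof}

The cellular chains of $\coprod_n\Hur_n$ form a \emph{free} associative algebra
$A$. Let $R=H_0(A)$, and let $U$ be the stabilization operator of \cite{EVW16}.
Because $A$ is free, each $R$-module $M$ has a small resolution $K(M,A)$. This
gives a spectral sequence with known abutment, whose rows are the two-sided
Koszul complexes of $M$ with the homology groups we want to find.

Setting $U=0$ in this spectral sequence proves stability. Setting $U=1$ gives
the stable value, thanks to Proposition~\ref{prop:key}: if $U$ acts as the
identity on $R$-modules $M$ and $N$, then
\[
H_p(K(M,N))\cong M\otimes_RN\qquad\text{for every }p\ge0.
\]
To prove this, we average over a finite group, which kills the last face of the
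differential. The last letter of a word then splits off, and $H_p$ is
identified with $H_{p-1}$. It follows that the $E^2$ page is constant along each
row. One explicit differential, multiplication by $\pm\lfloor p/2\rfloor$,
shows that there are exactly two nonzero rows.

\begin{remark}
Several ingredients are borrowed, although we prove all of them.
Lemma~\ref{lem:divisible} is a version of a result in \cite[\S3]{EVW16}; see
also \cite[Proposition A.3.1]{EL23}. Our proof of stability follows the pattern
of \cite{RW20} and \cite[\S3]{LL25a}. Lemmas~\ref{lem:central},
\ref{lem:closed}, and~\ref{lem:types} are elementary counterparts of statements
in \cite[\S\S4.3--4.5]{LL24a}. The two-sided Koszul complex of two $R$-modules
and Lemma~\ref{lem:homotopy}(2) appear in \cite[\S\S3.2--3.3]{LL24b}, building
on \cite[\S4]{EVW16}. Averaging in order to split off one letter is the method
by which Etingof and Gra\~na \cite{EG03} computed rack cohomology.

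The new point is that this method still works when some generators of $R$ act
by zero. A single induction then does the work of both the filtered
nullhomotopy and the rack cohomology computation in \cite{LL24a}. Its outcome
is uniform enough that the stable homology can be read off directly.
\end{remark}

\subsection{Outline}

In \S\ref{sec:notation} we describe the algebra $A$. In \S\ref{sec:algebra} we
study the ring $R$ and the Koszul complex. We prove
Theorem~\ref{thm:homology} in \S\ref{sec:homology} and
Theorem~\ref{thm:moments} in \S\ref{sec:moments}.

\section{Notation and a chain model for Hurwitz spaces}\label{sec:notation}

Throughout, $(G,c)$ is non-splitting, and $e$ and $I$ are as in
Theorem~\ref{thm:homology}.

\subsection{The algebra of cellular chains}

\begin{notation}
A \emph{word} is a sequence $w=(x_1,\dots,x_p)$ in $c$, of length $|w|=p\ge0$.
The words of length $p$ form a basis of $V^{\otimes p}$, where $V:=\QQ c$. For
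$y\in c$, we write $w^y:=(x_1^y,\dots,x_p^y)$ and $(w,y):=(x_1,\dots,x_p,y)$.

Given $T\subset\{1,\dots,p\}$, use the braid moves $(x,y)\mapsto(y,x^y)$ to
bring the letters in the positions $T$ to the front, leftmost first. The result
is a word $w'_T$, made of those letters unchanged, followed by a word $w''_T$.
Let $\sgn(T)$ be $-1$ raised to the number of moves, and set
\[
\Delta w:=\sum_T\sgn(T)\,w'_T\otimes w''_T.
\]
This is the quantum shuffle coproduct, which is coassociative by the braid
relations. We abbreviate it to $\Delta w=\sum w'\otimes w''$, so that every sum
over $w',w''$ includes the signs $\sgn(T)$.
\end{notation}

\begin{definition}
Let $A$ be the free associative $\QQ$-algebra on symbols $[w]$, one for each
nonempty word, and put $[\emptyset]:=0$. Give $[w]$ \emph{weight} $|w|$ and
\emph{degree} $|w|-1$. Make $A$ a differential graded (dg) algebra by
\begin{equation}\label{eq:cobar}
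d[w]:=-\sum(-1)^{|w'|}[w'][w''].
\end{equation}
Let $A_n$ be the subcomplex of weight $n$.
\end{definition}

The complex $A_n$ contains one copy of $V^{\otimes n}$ for each ordered
partition of $n$. It is Salvetti's cellular chain complex for $B_n$ with
coefficients in $V^{\otimes n}$ \cite{Sal94}, which is dual to the
Fox--Neuwirth complex. For its description by quantum shuffles, see
\cite[\S4]{ETW17} or \cite{KS20}. We need only the following additive
statement.

\begin{theorem}[\cite{Sal94}]\label{thm:cells}
For all $i$ and $n$, we have
$H_i(A_n)\cong H_i(B_n;V^{\otimes n})=H_i(\Hur_n;\QQ)$.
\end{theorem}

\subsection{The stabilization operator}

\begin{notation}
Let $R=\bigoplus_nR_n:=H_0(A)$. By \eqref{eq:cobar}, this algebra is generated
by the $[x]$ for $x\in c$, subject to the relations
\begin{equation}\label{eq:relation}
[x][y]=[y][x^y].
\end{equation}
For $w=(x_1,\dots,x_p)$, put $\overline w:=[x_1]\cdots[x_p]\in R$. Braid moves
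do not change $\overline w$. In $A$ and in $R$, put
\[
u_x:=[x]^e,\qquad U:=\sum_{x\in c}u_x.
\]
\end{notation}

\begin{lemma}\label{lem:central}
Each $u_y$, and hence $U$, is central in $H_*(A)$.
\end{lemma}

\begin{proof}
Let $a\mapsto a^y$ be the dg algebra automorphism with $[w]^y=[w^y]$. Its $e$th
power is the identity, so it suffices to show that $F(a):=a[y]-[y]a^y$ is
nullhomotopic. Define $\eta\colon A\to A$ on generators by
$\eta[w]=(-1)^{|w|-1}[w,y]$, and on products by
$\eta(ab)=\eta(a)b^y+(-1)^{\deg a}a\,\eta(b)$. We have
$F(ab)=F(a)b^y+aF(b)$, and $d\eta+\eta d$ obeys the same rule. So we need only
check that they agree on a generator $[w]$. Sorting the subsets $T$ by whether
they contain the last position gives
\[
\Delta(w,y)=\sum\Bigl(w'\otimes(w'',y)+(-1)^{|w''|}(w',y)\otimes(w'')^y\Bigr).
\]
Hence
\[
d\eta[w]=[w][y]-[y][w^y]
+\sum_{w',w''\ne\emptyset}\Bigl((-1)^{|w''|}[w'][w'',y]-[w',y][w'']^y\Bigr),
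\]
and the last sum is $-\eta d[w]$.
\end{proof}

\section{Algebraic setup}\label{sec:algebra}

In \S\ref{ss:ring} we describe $R$ modulo $U$ and modulo $U-1$. This is where
the non-splitting hypothesis enters. In \S\ref{ss:koszul} we introduce the
Koszul complex and its spectral sequence, and in \S\ref{ss:last} we examine the
last face of its differential.

\subsection{The ring of components}\label{ss:ring}

By \eqref{eq:relation}, $u_x[y]=[y]u_{x^y}$. Since $u_{x^y}$ is central, it
follows that
\begin{equation}\label{eq:switch}
(u_x-u_{x^y})[y]=0\quad\text{in $R$, for all }x,y\in c.
\end{equation}

\begin{lemma}\label{lem:divisible}
If $n>e|c|$, then $R_n=UR_{n-e}$.
\end{lemma}

\begin{proof}
Let $w$ be a word of length $n$ whose letters generate the subgroup $G'$. We
show $\overline w\in UR_{n-e}$ by descending induction on $|G'|$. Some letter
$x$ occurs in $w$ more than $e$ times. Moving $e+1$ copies of it to the front
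gives $\overline w=u_x\overline v$, where the letters of $v$ still generate
$G'$. By \eqref{eq:switch} and centrality, $u_y\overline v$ depends only on the
$G'$-conjugacy class of $y$. As $c\cap G'$ is a single class,
\[
U\overline v=|c\cap G'|\,\overline w+\sum_{y\in c-G'}u_y\overline v.
\]
Each term of the last sum comes from a word that generates a larger subgroup.
\end{proof}

\begin{definition}
Put $\Lambda:=R/(U-1)$. Call a nonempty subset $S\subset c$ \emph{closed} if
$S^y=S$ for all $y\in S$. For closed $S$, say that a left or right $R$-module
has \emph{type $S$} if $[x]$ acts by zero for $x\notin S$ and $u_x$ acts by the
scalar $1/|S|$ for $x\in S$. In particular, $[x]$ then acts invertibly for
$x\in S$.
\end{definition}

\begin{lemma}\label{lem:closed}
A closed set $S$ is a single conjugacy class of $\langle S\rangle$. For each
$y\in c-S$, there is an $x\in S$ with $x^y\notin S$.
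\end{lemma}

\begin{proof}
Suppose $y\in c$ satisfies $S^y=S$, as every $y\in S$ does. Then $S$ is stable
under conjugation by $G':=\langle S,y\rangle$, so it is the whole conjugacy
class $c\cap G'$. Hence $y\in S$ and $G'=\langle S\rangle$.
\end{proof}

\begin{lemma}\label{lem:types}
The algebra $\Lambda$ is finite dimensional. Every left or right
$\Lambda$-module is a finite direct sum of modules that have a type.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:divisible}. Thus $\Lambda$ is a
finite product of algebras with local centers, and it suffices to show that
each factor has a type. In a given factor, each $u_x$ is a unit or is
nilpotent. Let $S$ be the set of $x$ for which it is a unit. This set is
nonempty because $U=1$.

If $y\in S$, then $[y]$ is a unit, and \eqref{eq:switch} gives $u_x=u_{x^y}$
for all $x$. So $S$ is closed, and by Lemma~\ref{lem:closed} the $u_x$ for
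$x\in S$ are all equal. If $y\notin S$, choose $x\in S$ with $x^y\notin S$.
Then $u_x-u_{x^y}$ is a unit, and \eqref{eq:switch} gives $[y]=0$. Therefore
$1=U=|S|u_x$ for $x\in S$.
\end{proof}

\subsection{The Koszul complex}\label{ss:koszul}

We regard $R$-modules as dg $A$-modules concentrated in degree $0$, on which
$[w]$ acts by zero unless $|w|=1$.

\begin{definition}
Let $M$ be a right $R$-module, and let $N$ be a left dg $A$-module in
nonnegative degrees. Put
$K(M,N):=\bigoplus_{p\ge0}M\otimes V^{\otimes p}\otimes N$. We write its pure
tensors as $(m,w,v)$, give them degree $|w|+\deg v$, and define
\begin{equation}\label{eq:koszul}
D(m,w,v):=(-1)^{|w|}(m,w,dv)-\sum(m[w'],w'',v)+\sum(-1)^{|w'|}(m,w',[w'']v).
\end{equation}
\end{definition}

This is the usual twisted tensor product for a cobar construction; $D^2=0$
follows from \eqref{eq:cobar} and coassociativity. Filtering by $|w|$ gives a
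first quadrant spectral sequence, natural in $N$, with
\begin{equation}\label{eq:ss}
E^2_{p,i}=H_p\bigl(K(M,H_i(N))\bigr)\Longrightarrow H_{p+i}\bigl(K(M,N)\bigr).
\end{equation}
The next lemma computes the abutment in the two cases we need, $f=U$ and
$f=U-1$.

\begin{lemma}\label{lem:resolution}
Let $f\in A$ be a nonzero element of degree $0$. Then $K(M,A/Af)$ is
quasi-isomorphic to the complex $M\xrightarrow{\,f\,}M$, placed in degrees $1$
and $0$.
\end{lemma}

\begin{proof}
Filter $K(M,A)$ by the sum of $|w|$ and the weight of $v$. The middle term of
\eqref{eq:koszul} lowers this number and the others preserve it. So the
associated graded complex is $M\otimes K(\QQ,A)$, where $\QQ=R/R_{>0}$. The
positive weight part of $K(\QQ,A)$ is the mapping cone of
\[
\bigoplus_{p\ge1}V^{\otimes p}\otimes A\longrightarrow A_{>0},
\qquad w\otimes a\longmapsto[w]a,
\]
and this map is bijective because $A$ is free. Hence $m\mapsto(m,\emptyset,1)$
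is a quasi-isomorphism. So is its left inverse $K(M,A)\to M$, the right
$A$-linear chain map that sends $(m,\emptyset,a)$ to $ma$ and kills nonempty
words. Now apply the exact functor $K(M,-)$ to
$0\to A\xrightarrow{\cdot f}A\to A/Af\to0$, which is exact because a free
algebra has no zero divisors.
\end{proof}

\subsection{The last face}\label{ss:last}

Suppose now that $N$ is a left $R$-module. On words of length $p$,
\eqref{eq:koszul} becomes $D=\sum_{j=1}^p(-1)^j(\lambda_j-\rho_j)$, where
\begin{align*}
\lambda_j(m,x_1,\dots,x_p,v)
&:=(m[x_j],\,x_1^{x_j},\dots,x_{j-1}^{x_j},x_{j+1},\dots,x_p,\,v),\\
\rho_j(m,x_1,\dots,x_p,v)
&:=(m,\,x_1,\dots,x_{j-1},x_{j+1},\dots,x_p,\,[x_j^{x_{j+1}\cdots x_p}]v).
\end{align*}

\begin{notation}
For $y\in c$, let $N^y$ be the vector space $N$ with $[x]$ acting as $[x^y]$.
Define three linear maps $K(M,N^y)\to K(M,N)$ by
\begin{gather*}
s_y(m,w,v):=(m,(w,y),v),\\
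\alpha_y(m,w,v):=(m[y],w^y,v),\qquad \beta_y(m,w,v):=(m,w,[y]v).
\end{gather*}
Here $[y]v$ is computed in $N$. By \eqref{eq:relation}, $v\mapsto[y]v$ is a
module map $N^y\to N$, so $\beta_y$ is a chain map.
\end{notation}

On words of length $p$, the definitions give
\begin{equation}\label{eq:faces}
\lambda_js_y=s_y\lambda_j\ \text{ and }\ \rho_js_y=s_y\rho_j\ \text{ for }j\le p,
\qquad \lambda_{p+1}s_y=\alpha_y,\qquad \rho_{p+1}s_y=\beta_y.
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $y\in c$.
\begin{enumerate}
\item The map $\alpha_y$ is a chain map homotopic to $\beta_y$.
\item If $[y]$ acts invertibly on one of $M$ and $N$ and by zero on the other,
then $K(M,N)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:faces}, $Ds_y-s_yD=(-1)^{p+1}(\alpha_y-\beta_y)$ on words of length
$p$, so the maps $(-1)^{p+1}s_y$ form the homotopy in (1). In the situation of
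(2), one of $\alpha_y$ and $\beta_y$ is bijective and the other is zero.
\end{proof}

\section{Computing the stable homology}\label{sec:homology}

In \S\ref{ss:main} we restate Theorem~\ref{thm:homology} in terms of $A$. We
prove stability in \S\ref{ss:stability}. The main step is the computation in
\S\ref{ss:key}, from which we obtain the stable value in \S\ref{ss:value}.

\subsection{The main algebraic result}\label{ss:main}

Put $\cH_i:=H_i(A)/(U-1)H_i(A)$. This is a left $\Lambda$-module, and
$\cH_0=\Lambda$.

\begin{theorem}\label{thm:main}
With the notation above, the following hold.
\begin{enumerate}
\item The map $U\colon H_i(A_n)\to H_i(A_{n+e})$ is bijective for $n>I(i+2)$.
\item We have $\dim\cH_1=\dim\cH_0$, and $\cH_i=0$ for $i\ge2$.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:homology} from
Theorem~\ref{thm:main}}\label{sss:proof-homology}
The space $\cH_i$ is the sum, over residue classes of $n$ modulo $e$, of the
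colimits of the $H_i(A_n)$ along $U$. So for $n>I(i+2)$, part (1) and
Theorem~\ref{thm:cells} give
\[
\cH_i\cong\bigoplus_{j=0}^{e-1}H_i(\Hur_{n+j};\QQ).
\]
Each component $Z$ of $\Hur_{n+j}$ is a finite cover of $\Conf_{n+j}$, so
$H_i(Z;\QQ)\to H_i(\Conf_{n+j};\QQ)$ is onto by transfer. For $i=0$ it is
clearly injective. For $i\ge2$ its source vanishes by (2). For $i=1$ its target
is $\QQ$, because the braid group has abelianization $\ZZ$. So each of the
$\dim\cH_0$ components contributes at least $1$ to $\dim\cH_1$, and by (2) each
contributes exactly $1$.\qed

\subsection{Stability}\label{ss:stability}

We first use the spectral sequence with $U=0$.

\subsubsection{Proof of Theorem~\ref{thm:main}(1)}
Let $N:=A/AU$. By the long exact sequence of
$0\to A\xrightarrow{\cdot U}A\to N\to0$, it suffices to show that $H_i(N)$ lies
in weights at most $I(i+1)$. The same sequence and Lemma~\ref{lem:central} show
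that $H_i(N)$ is an extension of two left $R$-modules killed by $U$, so it is
killed by $U^2$. By Lemma~\ref{lem:divisible}, it is then killed by $R_n$ for
all $n>e|c|+e=I-2$. It is therefore enough to show that $H_i(N)$ is generated
in weights at most $Ii+2$.

We use induction on $i$. Consider \eqref{eq:ss} for $M=\QQ=R/R_{>0}$, which is
graded by weight. The space of generators is
$E^2_{0,i}=H_i(N)/R_{>0}H_i(N)$. It supports no differentials. It receives them
from subquotients of $V^{\otimes r}\otimes H_{i-r+1}(N)$ for $r\ge2$, and by
induction these lie in weights at most $r+I(i-r+2)\le Ii+2$. By
Lemma~\ref{lem:resolution}, the abutment consists of one class of degree $0$
and weight $0$ and one class of degree $1$ and weight $e$. Hence $E^2_{0,i}$
lies in weights at most $Ii+2$.\qed

\subsection{The homology of the Koszul complex}\label{ss:key}

For $R$-modules $M$ and $N$, define
\[
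\epsilon\colon K(M,N)\to M\otimes_RN,\qquad
\epsilon(m,w,v):=m\overline w\otimes v.
\]
Braid moves preserve $\overline w$, so
$\epsilon\lambda_j=\epsilon=\epsilon\rho_j$. In particular, $\epsilon$ kills
boundaries.

\begin{proposition}\label{prop:key}
Let $M$ be a right $\Lambda$-module and $N$ a left $\Lambda$-module. Then
$\epsilon\colon H_p(K(M,N))\to M\otimes_RN$ is an isomorphism for every
$p\ge0$.
\end{proposition}

\begin{proof}
For $p=0$, this is the definition of the tensor product. By
Lemma~\ref{lem:types}, we may assume that $M$ and $N$ have types. If the types
differ, then $K(M,N)$ is acyclic by Lemma~\ref{lem:homotopy}(2), and both sides
vanish. So assume that both have type $S$, and write $K:=K(M,N)$.

\emph{Step 1: averaging.} For $y\in S$, consider the automorphism
\[
\theta_y:=\alpha_y\beta_y^{-1}\colon K\to K,\qquad
(m,w,v)\longmapsto(m[y],w^y,[y]^{-1}v).
\]
It is homotopic to the identity by Lemma~\ref{lem:homotopy}(1). Relation
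\eqref{eq:relation} shows that $\theta_y$ commutes with every $\lambda_j$ and
$\rho_j$, that $\epsilon\theta_y=\epsilon$, and that
$\theta_y\theta_x=\theta_{x^y}\theta_y$. Also $\theta_y^e=1$, because $u_y$ acts
on $M$ and $N$ by the same scalar. In a product of more than $(e-1)|S|$ of these
automorphisms, we can thus move $e$ equal factors to the right and cancel them.
So the $\theta_y$ generate a finite group $\Theta$. Taking
$\Theta$-coinvariants is exact over $\QQ$, and $\Theta$ acts trivially on
$H_*(K)$. Hence $K\to K_\Theta$ is a quasi-isomorphism.

\emph{Step 2: removing the last face.} Let $K'$ be the span of the terms of $K$
with $p\ge1$, equipped with the differential
$D':=\sum_{j<p}(-1)^j(\lambda_j-\rho_j)$. Sorting words by their last letter
and using \eqref{eq:faces}, we get a decomposition of complexes
\[
K'=\bigoplus_{y\in c}s_yK(M,N^y).
\]
The group $\Theta$ acts on $K'$, and $\theta_x$ carries the summand $y$ to the
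summand $y^x$. On the summand $y$, the omitted face $\lambda_p-\rho_p$ is given
by $\alpha_y-\beta_y$. This equals $(\theta_y-1)\beta_y$ if $y\in S$, and it is
zero if $y\notin S$. So $D$ and $D'$ agree on coinvariants, and
\[
H_p(K_\Theta)=H_p(K'_\Theta)=H_p(K')_\Theta\qquad\text{for }p\ge1.
\]

\emph{Step 3: removing the last letter.} If $y\notin S$,
Lemma~\ref{lem:closed} gives an $x\in S$ with $x^y\notin S$. Then $[x]$ is
invertible on $M$ and zero on $N^y$, so the summand $y$ of $K'$ is acyclic by
Lemma~\ref{lem:homotopy}(2). By Lemma~\ref{lem:closed} again, $\Theta$ permutes
the other summands transitively. So for $p\ge1$ and any one $y\in S$, the first
map in
\[
H_{p-1}(K(M,N^y))\xrightarrow{\ s_y\ }H_p(K'_\Theta)
\xrightarrow{\ \rho_p\ }H_{p-1}(K_\Theta)
\]
is onto. The second map is defined because $\rho_p$ is $\Theta$-equivariant and
is given on each summand $z$ by the chain map $\beta_z$. The composite is
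induced by the isomorphism $\beta_y$, so it is bijective by Step 1. Therefore
$\rho_p\colon H_p(K_\Theta)\to H_{p-1}(K_\Theta)$ is bijective. Since
$\epsilon\rho_p=\epsilon$, the proposition follows by induction on $p$.
\end{proof}

\subsection{The stable value}\label{ss:value}

We now use the spectral sequence with $U=1$. Take $M:=\Lambda$ and
$N:=A/A(U-1)$. Multiplication by $U-1$ is injective on $H_*(A)$, as one sees
from the term of lowest weight. With Lemma~\ref{lem:central}, this gives
$H_i(N)=\cH_i$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:resolution},
the spectral sequence \eqref{eq:ss} takes the form
\begin{equation}\label{eq:stable-ss}
E^2_{p,i}\cong\cH_i\ \Longrightarrow\
\begin{cases}\Lambda&\text{if }p+i\in\{0,1\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:d2}
For $p\ge2$, the differential $d^2\colon E^2_{p,0}\to E^2_{p-2,1}$ is
injective.
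\end{lemma}

\begin{proof}
Let $\Lambda[\xi]=\Lambda\oplus\Lambda\xi$ be the dg algebra with zero
differential in which $\xi$ is central of degree $1$ and $\xi^2=0$. Define an
algebra map $\phi\colon A\to\Lambda[\xi]$ by
\[
\phi[x]=[x],\qquad \phi[x,y]=[x][y]\xi,\qquad \phi[w]=0\ \text{ for }|w|\ge3.
\]
We check that $\phi(d[w])=0$. For $|w|=2$, this is \eqref{eq:relation}. For
$|w|=3$, the subsets $T$ of size $1$ have signs $+,-,+$, as do those of size
$2$, so $\phi(d[w])=\overline w\xi-\overline w\xi=0$. For other $w$, it holds
for degree reasons. Thus $\phi$ induces a map of dg modules $N\to\Lambda[\xi]$,
and this map is an isomorphism on $H_0$. By naturality, it suffices to prove
the lemma for the spectral sequence of $K(\Lambda,\Lambda[\xi])$.

There $d^2$ is induced by the terms with $|w''|=2$ in the last sum of
\eqref{eq:koszul}:
\[
(m,w,v)\longmapsto(-1)^p\sum_{|T|=p-2}\sgn(T)\,
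\bigl(m,w'_T,\overline{w''_T}\,v\xi\bigr).
\]
The map $\epsilon$ sends each triple on the right to $m\overline wv\xi$. If $T$
omits the positions $j<k$, then $\sgn(T)=(-1)^{(p-j-1)+(p-k)}$. So under the
isomorphisms of Proposition~\ref{prop:key}, $d^2\colon\Lambda\to\Lambda\xi$ is
multiplication by $\xi$ times
\[
(-1)^p\sum_{1\le j<k\le p}(-1)^{j+k+1}=(-1)^p\lfloor p/2\rfloor\ne0.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(2)}
In \eqref{eq:stable-ss}, the terms $E^2_{0,0}$ and $E^2_{1,0}$ survive, and
each has the finite dimension $\dim\Lambda$. They account for the whole
abutment, so $E^\infty_{0,i}=0$ for all $i\ge1$.

For $i=1$, this says that $d^2\colon E^2_{2,0}\to E^2_{0,1}$ is onto. With
Lemma~\ref{lem:d2}, we get $\dim\cH_1=\dim\cH_0$. All the injections in
Lemma~\ref{lem:d2} are therefore bijections, and no other nonzero differential
leaves row $0$ or row $1$. If $i\ge2$ were minimal with $\cH_i\ne0$, nothing
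could hit $E^2_{0,i}\cong\cH_i$. This would contradict $E^\infty_{0,i}=0$.\qed

\begin{remark}\label{rem:racks}
The same proof covers a finite rack $c$ whose nonempty subracks are all
connected, which is the setting of \cite[Theorem 4.2.2]{LL24a}. Take $e$ to be
a common multiple of the orders of the maps $x\mapsto x^y$. In
Lemma~\ref{lem:divisible}, replace $c\cap G'$ by the subrack generated by the
letters of $w$. The first claim of Lemma~\ref{lem:closed} becomes the
hypothesis, and the second follows by applying the hypothesis to the subrack
$\{y:S^y=S\}$. The rest of the proof uses only the operation $x^y$.
\end{remark}

\section{Deducing the Cohen--Lenstra moments}\label{sec:moments}

The passage from homology to moments follows \cite[\S8]{EVW16} and
\cite[\S5]{LL24a}, and we include it for completeness. In \S\ref{ss:scheme} we
express the moment as a point count. In \S\ref{ss:components} we count
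components, and in \S\ref{ss:proof-moments} we apply the trace formula.

\subsection{The Hurwitz space attached to an abelian group}\label{ss:scheme}

\begin{notation}
Let $H$, $q$, and $h$ be as in Theorem~\ref{thm:moments}. Let
$G:=H\rtimes\langle g\rangle$, where $g$ has order $2$ and inverts $H$, and let
$c:=Hg$. The elements of $c\cap G'$ are the generators of the Sylow
$2$-subgroups of $G'$ whenever $G'$ meets $c$, so $(G,c)$ is non-splitting.
Here $I=2|H|+4$.

For $n\ge3$, let $P_n$ be the scheme over $\ZZ[1/(2|H|)]$ of monic squarefree
polynomials $f$ of degree $n$, so that $P_n(\CC)=\Conf_n$. Let $C_f$ be the
smooth proper model of $y^2=f(t)$, and let $\infty_f$ be its reduced divisor at
infinity. Since $f$ is monic, $\infty_f$ consists of $\nu$ disjoint sections,
where $\nu=1$ for odd $n$ and $\nu=2$ for even $n$.

Over a geometric point $f$, the \'etale $H$-torsors on $C_f$ with a section
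over $\infty_f$ are classified by $H^1(C_f,\infty_f;H)$. This group is an
extension of $H^1(C_f;H)$ by $H^{\nu-1}$, so these groups form a finite locally
constant sheaf on $P_n$. Let $X_n\to P_n$ be the finite \'etale cover formed by
the classes whose torsor is geometrically connected.
\end{notation}

\begin{lemma}\label{lem:moduli}
The scheme $X_n$ has the following properties.
\begin{enumerate}
\item We have $|X_n(\FF_q)|=|H|^{\nu-1}\sum_{K\in\MH_{n,q}}
|\Surj(\Cl(\mathcal O_K),H)|$.
\item The space $X_n(\CC)$ is the union of the components of $\Hur_n$ given by
tuples that generate $G$ and have product $g^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsor with a section over $\infty_f$ has no nontrivial automorphisms, so the
points of $X_n(\FF_q)$ are the isomorphism classes of such objects over
$\FF_q$. By class field theory, surjections $\Cl(\mathcal O_K)\to H$ correspond
to connected \'etale $H$-torsors on $C_f$ that split over $\infty_f$. These
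have a rational point, so they are geometrically connected. Each has
$|H|^\nu$ sections over $\infty_f$, which its automorphism group $H$ permutes
freely. This proves (1).

A point of $\Hur_n$ over $f$ is a branched $G$-cover $Y\to\mathbb P^1$ with a
marked point lying far out over the positive real axis. Identify $Y/H$ with
$C_f$ so that $y>0$ at the marked point, and let $Q\in Y$ be the limit of the
marked point as $t\to+\infty$. If the product of the tuple is $g^n$, then
$Y\to C_f$ is an \'etale $H$-torsor and $\{Q,gQ\}$ is a section over
$\infty_f$.

Conversely, let $Y\to C_f$ be a torsor with a section over $\infty_f$. The
hyperelliptic involution acts on $H^1(C_f,\infty_f;H)$ by $-1$, because $|H|$
is odd and the invariants are $H^1(\mathbb P^1,\infty;H)=0$. So it has a unique
lift to $Y$ that inverts $H$ and preserves the section. By uniqueness this lift
has order $2$, and we let $g$ act by it. The two constructions are mutually
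inverse and continuous in $f$. Finally, $Y$ is connected exactly when the tuple
generates $G$.
\end{proof}

\subsection{Counting components}\label{ss:components}

We quote two published results.
\begin{enumerate}
\item[(A)] Let $X$ be a finite \'etale cover of $P_n$, and let $\ell>n$ be a
prime not dividing $q$. Then
$H^i(X_{\overline\FF_q};\FF_\ell)\cong H^i(X(\CC);\FF_\ell)$ for all $i$. This
is \cite[Proposition 7.7]{EVW16}, applied over ordered configuration space and
followed by taking $S_n$-invariants, as in the proof of
\cite[Proposition 7.8]{EVW16}.
\item[(B)] Let $c$ be a conjugacy class generating a finite group $G$. For all
large $n$, the tuples in $c^n$ that generate $G$ and have a given product form
at most $|H_2(G;\ZZ)|$ braid orbits \cite[Theorems 2.5 and 3.1]{Woo21}.
\end{enumerate}
The components of $X_n$ are distinguished by the Weil pairing; compare
\cite{LT19}.

\begin{lemma}\label{lem:components}
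For all large $n$, Frobenius fixes exactly $|(\wedge^2H)[h]|$ connected
components of $X_{n,\overline\FF_q}$.
\end{lemma}

\begin{proof}
Send a torsor with class $\gamma\in H^1(C_f;H)$ to
$\gamma\cup\gamma\in H^2(C_f;H\otimes H)=(H\otimes H)(-1)$. In a symplectic
basis of $H^1(C_f;\ZZ/|H|)$, the class $\gamma$ has coordinates $a_j,b_j\in H$,
and
\[
\gamma\cup\gamma=\sum_j(a_j\otimes b_j-b_j\otimes a_j).
\]
Since $|H|$ is odd, such tensors span a copy of $\wedge^2H$. The torsor is
connected exactly when the $a_j,b_j$ generate $H$. Once the genus is large,
every element of $\wedge^2H$ thus comes from a connected torsor. The cup
product is a map of locally constant sheaves, so we obtain a Frobenius
equivariant surjection
\[
\pi_0(X_{n,\overline\FF_q})\longrightarrow(\wedge^2H)(-1).
\]

The Hochschild--Serre spectral sequence shows that $H_2(G;\ZZ)$ is a quotient
of $H_2(H;\ZZ)=\wedge^2H$. By (A), (B), and Lemma~\ref{lem:moduli}(2), our
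surjection is therefore a bijection for large $n$. Frobenius acts on the target
by $q^{\pm1}$, so its fixed points are $(\wedge^2H)[q-1]=(\wedge^2H)[h]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}\label{ss:proof-moments}

Fix a large $n$, and put $r:=|(\wedge^2H)[h]|$. Choose $\ell$ as in (A) and so
large that $H^*(X_n(\CC);\ZZ)$ has no $\ell$-torsion. Write
$W^i:=H^i(X_{n,\overline\FF_q};\QQ_\ell)$. By (A), we have
$\dim W^i\le\dim H^i(X_n(\CC);\QQ)$, with equality for $i=0$.

Theorem~\ref{thm:homology} and Lemma~\ref{lem:moduli}(2) now give
$\dim W^1\le\dim W^0$, and $W^i=0$ for $2\le i<n/I-2$. The discriminant of $f$
is a nonconstant unit on each geometric component of the smooth scheme $X_n$,
so its Kummer class is nonzero there. Hence $W^1\cong W^0(-1)$.

The Grothendieck--Lefschetz formula and Poincar\'e duality give
\[
q^{-n}|X_n(\FF_q)|=\sum_i(-1)^i\tr(\Frob_q^{-1}\mid W^i),
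\]
where $\Frob_q$ is the geometric Frobenius. By Lemma~\ref{lem:components}, the
terms with $i\le1$ add up to $r(1-q^{-1})$. By \cite{Del80}, the eigenvalues of
$\Frob_q^{-1}$ on $W^i$ have absolute value at most $q^{-i/2}$. By
Theorem~\ref{thm:cells}, $\sum_i\dim W^i\le\dim A_n\le(2|H|)^n$. Therefore
\[
\Bigl|\,q^{-n}|X_n(\FF_q)|-r(1-q^{-1})\Bigr|\le(2|H|)^n\,q^{1-n/(2I)}.
\]
The right side tends to $0$ when $q>(2|H|)^{2I}=(2|H|)^{4|H|+8}$. Since
$|\MH_{n,q}|=q^n(1-q^{-1})$, the theorem follows from
Lemma~\ref{lem:moduli}(1).\qed

\end{document}
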